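\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\parskip=10pt

\flushbottom

\title{Denser quasicrystal packings from symmetrical glue}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
Elser and Gravel projected part of a 12 dimensional lattice, selected by a dodecagonal window, to an aperiodic sphere packing in 10 dimensions with twelvefold symmetry and center density $1/32=0.03125$. We keep their lattice, projection and symmetry, and improve the window. A small explicit modification gives density $0.03293\ldots$, and larger polygonal windows come arbitrarily close to $3(\sqrt3-1)/64=0.03431\ldots$, the density of a new periodic packing. The supremum over all windows is strictly less than $1/(16\sqrt3)=0.03608\ldots$. The largest possible kissing number is exactly 384, and our dense packings can be made to attain it at a positive fraction of their spheres. When the 12 dimensional lattice is also allowed to vary, the supremum becomes the optimal packing density of $\R^{10}$. In particular, there are twelvefold quasicrystal packings denser than every known lattice packing in this dimension.
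\end{abstract}

\subsection*{Introduction}

A natural question about sphere packings is how much density must be given up in exchange for a non-crystallographic symmetry. Packings with such a symmetry are usually made by projecting those points of a higher dimensional lattice whose discarded coordinates lie in a bounded \textit{window}. The density is proportional to the size of the window, and the spheres do not overlap provided no two points of the window differ by a \textit{forbidden} vector. Dense quasicrystal packings in two and three dimensions have been studied by Henley \cite{Henley}, Smith \cite{Smith}, and Cockayne and Mihalkovi\v{c} \cite{CM}, among others. Knill \cite{Knill} considered a class of almost periodic packings in any dimension and found that its densest members are periodic.

This paper concerns a ten dimensional example due to Elser and Gravel \cite{EG}. They glued $L_8=A_2\oplus A_2\oplus D_4$ to $A_2\oplus A_2$ to obtain a lattice $L_{12}$, and proved that a regular dodecagon is a valid window for it. The resulting packing $Q_{10}$ has center density $1/32$ and the symmetry of the dihedral group $G_0$ of order 24. For singular positions of the window it contains spheres with kissing number 378. They also announced, without proof, a less symmetric periodic relative of density $7/(96+64\sqrt3)=0.03384\ldots$. We know of no later improvement on either density for packings of this kind.

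We improve both. After listing the shortest forbidden vectors, we alter the dodecagon near its vertices and gain $5.4\%$ in density (Theorem 1). We then find a periodic packing, with the same glue, of density $3(\sqrt3-1)/64$ (Theorem 2). This is $9.8\%$ above $1/32$. Next we show that twelvefold quasiperiodicity costs arbitrarily little: any density achievable with a given glue is approached by $G_0$-invariant polygonal windows (Theorem 3). For $L_{12}$ this determines the best density to within $5.2\%$ (Theorem 4). Over all symmetrically glued lattices, the supremum is exactly the optimal packing density of $\R^{10}$ (Theorem 5). Finally, we determine the largest kissing number that the glue of $L_{12}$ allows (Theorem 6).

These results do not change the records for unrestricted packings in ten dimensions, which are density $5/128=0.03906\ldots$ \cite{Best,SPLAG} and kissing number 510 \cite{Ganzhinov}. They raise the density of twelvefold quasicrystal packings from $1/32$ to within any $\varepsilon$ of $5/128$, and of any future record. The windows that come close to the limiting densities are large, and their packings are quasiperiodic mosaics of crystalline grains. Only the window of Theorem 1 is comparable in size to the dodecagon.

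Our terminology for lattices is that of \cite{SPLAG}. Spheres have radius 1, so the \textit{center density}, or density for short, is the number of centers per unit volume. We take the upper limit over large boxes when the limit does not exist. The \textit{depth} $\Delta(c)$ of a coset $c$ of a lattice is the least norm of a vector in $c$, and $\tau(c)$ is the number of vectors of that norm. Unlike \cite{EG} we count the zero vector, so $\Delta(0)=0$ and $\tau(0)=1$. A \textit{window} is a bounded plane set $W$ whose boundary has measure zero, and $|W|$ is its area. It is \textit{polygonal} if it is a finite Boolean combination of half-planes.

\subsection*{Cyclotomic coordinates for the glue}

Let $\zeta=e^{i\pi/6}$ and $M=\Z[\zeta]$. The automorphism $\zeta\mapsto-\zeta$ of $M$ is written $\alpha\mapsto\alpha^*$; it changes the signs of $i$ and $\sqrt3$. For non-zero $\alpha\in M$ we define integers $m>0$ and $n$ by
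\[
|\alpha|^2=m-n\sqrt3,\qquad |\alpha^*|^2=m+n\sqrt3 .
\]
Their product $m^2-3n^2$ is a positive integer, so $|\alpha|\,|\alpha^*|\ge1$. The points $\hat\alpha=(\alpha,\alpha^*)$ form a lattice $\hat M\cong A_2\oplus A_2$ of covolume 3 in $\C^2$, with dense projection in each factor. The group $G_0$ is generated by multiplication by $\zeta$ and complex conjugation. The rule $(g\alpha)^*=g^*\alpha^*$ defines an automorphism $g\mapsto g^*$ of $G_0$.

A \textit{symmetrical gluing} consists of a lattice $L\subset\R^8$ of minimal norm at least 4 and a homomorphism $h\colon M\to\R^8/L$ with finite image, such that for each $g\in G_0$ some $g'\in Aut(L)$ satisfies $h(g\alpha)=g'h(\alpha)$ for all $\alpha$. It defines the 12 dimensional lattice
\begin{equation}\label{lattice}
\{(\alpha/\sqrt3,\ \alpha^*/\sqrt3,\ x)\colon \alpha\in M,\ x\in h(\alpha)\}.
\end{equation}
The construction of \cite{EG} restricts the second component, discards it, and dilates the first by $\sqrt2$.

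\noindent\textbf{Construction Q}. For a window $W$, put
\[
Q(W)=\{(\sqrt{2/3}\,\alpha,\ x)\colon \alpha\in M,\ \alpha^*\in W,\ x\in h(\alpha)\}\subset\R^{10}.
\]

If $W$ is $G_0$-invariant, then $Q(W)$ is invariant under the isometries $(g,g')$. A non-empty set $\{\alpha\colon\alpha^*\in W\}$ has no non-zero period, because $W$ is bounded. By the equidistribution theorem for model sets \cite[Ch.~7]{BG}, it has $|W|/3$ points per unit area.

More generally, call $\{\sqrt{2/3}\,z\}\times c$ the \textit{fiber} with position $z\in\C$ and color $c\in h(M)$, and call a packing that is a union of fibers a \textit{stack}. Two distinct fibers are compatible exactly when
\begin{equation}\label{rule}
|z-z'|^2\ge\theta(c-c'),\qquad\text{where}\quad\theta(c)=6-\tfrac32\Delta(c).
\end{equation}
This description of fibered packings by colored point sets follows Conway and Sloane \cite{CS}. We write $\theta(\alpha)$ for $\theta(h(\alpha))$ and call $\alpha\ne0$ \textit{forbidden} if $|\alpha|^2<\theta(\alpha)$. The forbidden elements form a $G_0$-invariant set and have modulus less than $\sqrt6$. A subset of $M$ with no forbidden difference is \textit{legal}; coloring it by $h$ gives a stack. A window is \textit{admissible} if no two of its points differ by $\alpha^*$ with $\alpha$ forbidden. Such a window, and each of its translates, gives a packing.

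We now specialize to $L_8=A_2\oplus A_2\oplus D_4$, scaled to minimal norm 4 and covolume 96. Its glue elements are triples $(p;q,r)$, where $p\in\F_4$ refers to $D_4$ and $q,r\in\F_3$ to the two copies of $A_2$. Let $a\in\{0,1\}$ indicate whether $p\ne0$, and let $b\in\{0,1,2\}$ count the non-zero entries among $q,r$. Then
\[
\Delta=2a+\tfrac43b,\qquad \tau=8^a3^b,\qquad \theta=6-3a-2b .
\]
The only primes of $M$ above 2 and 3 are $(1+i)$ and $(\sqrt3)$, with residue fields $\F_4$ and $\F_3[i]$. We define $h(\alpha)=(p;q,r)$ by
\[
\alpha\equiv p \pmod{1+i},\qquad \alpha\equiv q+ri\pmod{\sqrt3}.
\]
Since $\zeta\equiv-i\pmod{\sqrt3}$, the group $G_0$ acts on $(q,r)$ by signed permutations. It also permutes the non-zero values of $p$. All these operations come from $Aut(L_8)$, so the gluing is symmetrical.

With this choice \eqref{lattice} is the lattice $L_{12}$ of \cite{EG}. The generators $u_1,\dots,u_4$ used there have first components $1+i$ times $1,\zeta^2,i,i\zeta^2$, and the glue generators $h_1,\dots,h_4$ are represented by $\alpha=2\zeta^4$, $2\zeta$, $\sqrt3\,i$, $\sqrt3\,i\zeta^2$. A stack with $\rho$ fibers per unit area of the $z$-plane has density $\frac32\rho/96$. Thus
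\begin{equation}\label{density}
\delta=\rho/64\ \text{ for a stack},\qquad \delta=|W|/192\ \text{ for }Q(W).
\end{equation}

The number $\theta(\alpha)$ can be read off from $m$ and $n$. The prime $1+i$ divides $\alpha$ exactly when $m^2-3n^2$ is even, and $m\equiv q^2+r^2\pmod 3$. Hence
\[
a\equiv m+n\pmod2,\qquad b\equiv m\pmod3 .
\]
Moreover $|\alpha|^2$ is divisible in $\Z[\sqrt3]$ by 2 when $a=0$, and by 3 when $b=0$. Table 1 collects these facts.

\renewcommand\arraystretch{1.3}
\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccl}
$a$&$b$&$\Delta$&$\tau$&$\theta$&conditions on $m$ and $n$\\
\hline
0&0&0&1&6&$6\mid m$, \ $6\mid n$\\
0&1&4/3&3&4&$m\equiv4 \bmod 6$, \ $n$ even\\
1&0&2&8&3&$3\mid m$, \ $3\mid n$, \ $m+n$ odd\\
0&2&8/3&9&2&$m\equiv2 \bmod 6$, \ $n$ even\\
1&1&10/3&24&1&$m\equiv1 \bmod 3$, \ $m+n$ odd\\
1&2&14/3&72&$-1$&$m\equiv2 \bmod 3$, \ $m+n$ odd
\end{tabular}
\caption{The six kinds of glue $h(\alpha)$ in $L_8$, where $|\alpha|^2=m-n\sqrt3$.}
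\end{center}
\end{table}

\begin{lemma}
For the gluing of $L_{12}$, every forbidden $\alpha$ has $n>0$. If also $|\alpha^*|^2<13$, then $\alpha^*$ is $(1+\sqrt3)\zeta^k$ or $\sqrt3(1+\zeta)\zeta^k$ for some $k$.
\end{lemma}
\begin{proof}
In each row of Table 1 we have $m\ge\theta$, which gives the first claim. Under the further hypothesis, $0<n\sqrt3<m$ and $2m<13+\theta$. These inequalities have no solution in the rows $\theta=6$ and $\theta=2$. In the row $\theta=1$ the only solution is $(m,n)=(4,1)$, which is not forbidden, and nothing is forbidden in the last row. The rows $\theta=4$ and $\theta=3$ leave $(4,2)$ and $(6,3)$.

In these two cases $m^2-3n^2$ is 4 or 9, so $\alpha$ generates $(1+i)$ or $(\sqrt3)$. The quotient of two elements with the same $(m,n)$ is therefore a unit all of whose conjugates have modulus 1, that is, a power of $\zeta$. The listed elements realize the two cases.
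\end{proof}

\subsection*{A larger twelvefold window}

Put $f=1+\sqrt3$ and $t=2-\sqrt3$. Let $D$ be the open regular dodecagon with vertices $v_j=(1+i)\zeta^{j-2}$, $j\in\Z/12$. It has area 6, width $v_0+v_1=f$ between opposite edges, and edge length $tf=\sqrt3-1$. Apart from boundary points, $D$ is the window of $Q_{10}$.

The room for improvement lies near the vertices. For small generic $e$, the dodecagon contains five of the twelve points $v_j+e$, while the forbidden vectors $f\zeta^k$ would allow six. The two ways to choose six are the familiar two positions of a hexagon inside a dodecagon in square-triangle tilings \cite{Stampfli,BKS}. Here the choices must be coordinated so that the second family in Lemma 1 is avoided as well. We define
\[
B_j=v_j+tD,\qquad Y=D\cup B_0\cup\dots\cup B_{11}.
\]

\begin{lemma}
The sets $B_j$ are disjoint. For almost every $e\in tD$, exactly five of the points $v_j+e$ lie in $D$. Two points of $Y$ that differ by some $f\zeta^k$ have the form $v_j+e$ and $v_l+e$, with $e\in tD$ and $j-l$ odd.
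\end{lemma}
\begin{proof}
The vector $v_{j+1}-v_j$ has length $tf$ and is normal to a pair of edges of $tD$, so $B_j$ and $B_{j+1}$ are disjoint. Other pairs of vertices are at least $\sqrt2$ apart, which exceeds the diameter of $tD$.

For $j\ne0,1$ we have $\re v_j\le1$, and $1+tf/2=f/2$. Hence $Y\setminus(B_0\cup B_1)$ lies in the half-plane $\re z<f/2$, bounded by the line through $v_0$ and $v_1$. By symmetry, $B_j$ lies on the inner side of the ten edge lines of $D$ that miss $v_j$. So $v_j+e\in D$ exactly when $e$ lies in the $150^\circ$ cone of $D$ at $v_j$. The twelve cones cover almost every direction five times.

For the last claim we may take $k=0$. We have $Y+f=f-Y$, and $z\mapsto f-z$ exchanges $B_0$ and $B_1$. Thus $(Y+f)\setminus(B_0\cup B_1)$ lies in $\re z>f/2$, and $Y\cap(Y+f)=B_0\cup B_1$. It remains to note that $v_0-f=v_7$ and $v_1-f=v_6$.
\end{proof}

In particular $|Y|=6(1+7t^2)$. We give the points of $Y$ signs by
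\[
\sigma(v_j+e)=(-1)^j\sgn\im(e^{12})\quad(e\in tD),\qquad
\sigma(y)=\sgn\re(y^6)\quad\text{elsewhere}.
\]
The function $\sigma$ vanishes only on finitely many segments. From $\zeta v_j=v_{j+1}$ and $\bar v_j=v_{1-j}$ we get $\sigma(\zeta y)=-\sigma(y)$ and $\sigma(\bar y)=\sigma(y)$. Lemma 2 gives
\begin{equation}\label{sign}
\sigma(y)=-\sigma(y')\qquad\text{whenever }y,y'\in Y\text{ and }y-y'=f\zeta^k .
\end{equation}
Let $\kappa=t(1+i)/2$ and $E=\kappa Y$. Points of $E$ have modulus less than $t(1+t)<0.34$. The inradius of $tD$ exceeds $0.36$, so $E\subset tD$. The new window is
\[
W_1=\Big(D\setminus\bigcup_j(v_j+E)\Big)\ \cup\ \bigcup_j\{v_j+\kappa y\colon y\in Y,\ \sigma(y)=(-1)^j\}.
\]

\begin{theorem}
The window $W_1$ is polygonal, $G_0$-invariant and admissible for $L_{12}$. The packing $Q(W_1)$ has density $(172-99\sqrt3)/16=0.032935\ldots$.
\end{theorem}
\begin{proof}
The window is polygonal by its definition. It is invariant because $E$ is invariant and
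\[
\zeta(v_j+\kappa y)=v_{j+1}+\kappa\,\zeta y,\qquad
\overline{v_j+\kappa y}=v_{1-j}+\kappa\,\zeta^9\bar y .
\]
In both formulas the parity of the index and the value of $\sigma$ change together. For almost every $e\in E$ we have replaced five of the points $v_j+e$ by six. Therefore
\[
|W_1|=6+|E|=6+3t^2(1+7t^2)=2064-1188\sqrt3,
\]
and \eqref{density} gives the density.

Points of $W_1$ have modulus less than $\sqrt2+0.34<1.755$, and $3.51^2<13$. So only the two families of Lemma 1 need to be excluded as differences $w-w'$ of points of $W_1$.

Suppose $w-w'=f\zeta^k$. Since $W_1\subset Y$, we have $w=v_j+e$ and $w'=v_l+e$ with $e\in tD$ and $j-l$ odd. If $e\notin E$, both points lie in the open dodecagon $D$ of width $f$, which is impossible. If $e=\kappa y\in E$, then $\sigma(y)$ equals both $(-1)^j$ and $(-1)^l$, which is also impossible.

A vector of the second family can be written $\frac12(3+\sqrt3)v_j$ and has length greater than $3.346$. If it equals $w-w'$, the component of $w$ in the direction of $v_j$ exceeds $3.346-1.755=1.591$. That component is below $\sqrt2$ on $D$, and below $\sqrt{3/2}+0.34<1.57$ on $v_l+E$ for $l\ne j$. Hence $w=v_j+\kappa y$, and in the same way $w'=v_{j+6}+\kappa y'$. Then $\sigma(y)=\sigma(y')=(-1)^j$, whereas
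\[
y-y'=\frac{\sqrt3-1}{2\kappa}\,v_j=f\zeta^{j-2}.
\]
This contradicts \eqref{sign}.
\end{proof}

The arrangement of 378 spheres is no longer singular in this packing. Suppose $\alpha^*=\kappa y$, with $|\kappa y|<1/6$ and $\sigma(y)\ne0$. Since $|\zeta^k-v_j|>0.51$ for all $j$ and $k$, the window $W_1$ contains $\alpha^*$ and all twelve points $\alpha^*+\zeta^k$. It also contains six of the points $\alpha^*+v_j$. Every sphere over $\alpha$ thus has at least $36+12\cdot24+6\cdot9=378$ contacts, and such $\alpha$ have positive density.

\subsection*{A denser periodic packing}

Put $\omega_1=1+i$ and $\omega_2=\zeta^4+\zeta^5$, and define
\[
P_0=\{\epsilon\,\zeta^4+j\,\zeta^2\omega_1\colon \epsilon\in\{0,1\},\ j\in\{-1,0,1\}\}+\Z\omega_1+\Z\omega_2 .
\]
It is convenient to use the coordinates $x+iy=(2-2i)\alpha$, in which $|\alpha|^2=(x^2+y^2)/8$ and
\[
\omega_1=(4,0),\quad \omega_2=(0,2+2\sqrt3),\quad
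\zeta^2\omega_1=(2,2\sqrt3),\quad \zeta^4=(\sqrt3-1,\sqrt3+1).
\]
The six listed points are distinct modulo the periods, and the period rectangle has area $1+\sqrt3$ in the $\alpha$-plane. The points with a given value of $p$ are the vertices of a tiling with edge $\sqrt2$, in which two rows of triangles alternate with one row of squares.

\begin{theorem}
The set $P_0$ is legal for $L_{12}$. It gives a periodic packing of density $3(\sqrt3-1)/64=0.034314\ldots$.
\end{theorem}
\begin{proof}
The density follows from \eqref{density} with $\rho=6/(1+\sqrt3)$. Up to sign, a difference $\alpha$ of two points of $P_0$ has coordinates
\[
x=\epsilon(\sqrt3-1)+2k,\qquad y=(\epsilon+2l)(1+\sqrt3)+2j\sqrt3,
\]
where $\epsilon\in\{0,1\}$, $|j|\le2$, $k\equiv j\pmod2$, and $l$ is the coefficient of $\omega_2$.

First let $\epsilon=0$. Then $n=-l(l+j)$. By Lemma 1, $\alpha$ can be forbidden only if $l$ and $l+j$ have opposite signs, which forces $l=\pm1$ and $j=-2l$. Then $k$ is even and $|\alpha|^2=2-\sqrt3+k^2/2$. The only such values below 6 are $2-\sqrt3$ and $4-\sqrt3$.

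Now let $\epsilon=1$. Modulo $1+i$, the element $\alpha$ is congruent to $\zeta^4$ or $\zeta^5$. Thus $a=1$ and $\theta\le3$, and we may assume $x^2+y^2<24$. For even $j$ this requires
\[
|x|\in\{\sqrt3-1,\ 5-\sqrt3,\ 3+\sqrt3\},\qquad |y|\in\{3-\sqrt3,\ 1+\sqrt3,\ 3\sqrt3-1\},
\]
and for odd $j$ it requires
\[
|x|\in\{3-\sqrt3,\ 1+\sqrt3\},\qquad |y|\in\{\sqrt3-1,\ 3+\sqrt3\}.
\]
All the resulting values of $|\alpha|^2$ appear in Table 2.

The values left to consider in the two cases are $2-\sqrt3$, $5-2\sqrt3$, $1$ and $4-\sqrt3$. By Table 1 the first two have $\theta=-1$ and the last two have $\theta=1$. None is forbidden.
\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|ccc}
&$3-\sqrt3$&$1+\sqrt3$&$3\sqrt3-1$\\
\hline
$\sqrt3-1$&$2-\sqrt3$&$1$&$4-\sqrt3$\\
$5-\sqrt3$&$5-2\sqrt3$&$4-\sqrt3$&$7-2\sqrt3$\\
$3+\sqrt3$&$3$&$2+\sqrt3$&$5$
\end{tabular}
\caption{Values of $(x^2+y^2)/8$ for the short differences in $P_0$ with $\epsilon=1$. Rows are labeled by $|x|$ when $j$ is even and by $|y|$ when $j$ is odd.}
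\end{center}
\end{table}

\subsection*{Symmetric windows from arbitrary stacks}

The set $P_0$ has no twelvefold symmetry, and $P_0^*$ is unbounded. We repair both defects by cutting the plane into large cells and filling them with differently oriented pieces of the periodic set. The cells are the Voronoi cells of a sparse set of markers, a device borrowed from symbolic dynamics (see, for example, \cite{Lightwood}). We take the markers to be a model set, and let the second coordinate of each marker decide the orientation of its piece.

In this section $(L,h)$ is any symmetrical gluing, and $\delta(L,h)$ is the supremum of the densities of its stacks. Every packing $Q(W)$ is a stack, so its density is at most $\delta(L,h)$.

\begin{theorem}
For every $\delta<\delta(L,h)$ there is an admissible, $G_0$-invariant, polygonal window $W$ for which $Q(W)$ has density greater than $\delta$. Given a finite legal set $A\subset M$, one can also arrange that translates of $A$ occur with positive density in $\{\alpha\colon\alpha^*\in W\}$.
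\end{theorem}
\begin{proof}
We first reduce to a periodic legal set. Take a stack of density greater than $\delta$. Select the fibers positioned in a large square, of side $T$, in which this density is nearly achieved, and dilate their positions by a factor $1+\varepsilon$. The inequalities \eqref{rule} with $\theta>0$ become strict, and the others hold for any positions. Each set $h^{-1}(c)$ is a coset of a subgroup of finite index in $M$, and so is dense in $\C$. We may therefore move each position slightly, to a point of $M$ with the same color, and obtain a finite legal set.

Place this set and a translate of $A$ in a square of integer side $N=(1+\varepsilon)T+O(1)$, at distance at least 3 from each other and from the boundary. Repeating with periods $N$ and $iN$ gives a legal set $P\subset M$. For small $\varepsilon$ and large $T$ its stack still has density greater than $\delta$. Let $\rho$ be the number of points of $P$ per unit area and let $d=\sqrt2N$.

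Next we choose the markers. Fix $R>d+2$. Let $U$ be a multiple of $D$ by a positive scalar, of diameter at most $1/(2R)$, with the mirror lines of $G_0$ removed. It consists of 24 open triangles, which $G_0$ permutes simply transitively. Fix one of them, $U_0$, and for $u\in U$ define $g_u\in G_0$ by $u\in g_u^*U_0$. For $u\in\C$ put
\[
\Gamma(u)=\{\gamma\in M\colon u+\gamma^*\in U\}.
\]
Since $|\alpha|\,|\alpha^*|\ge1$ for $\alpha\ne0$, the points of $\Gamma(u)$ are at least $2R$ apart. As $r$ grows, the images of the open sets $\{|z|<r\}\times U$ exhaust the compact torus $\C^2/\hat M$, so one of them covers it. For that $r$, every disk of radius $r$ meets every $\Gamma(u)$.

For $u\in U$, let $C(u)$ be the Voronoi cell of 0 in $\Gamma(u)$. It contains the disk of radius $R$ about 0 and is contained in the disk of radius $r$. If $\gamma\in\Gamma(u')$, then $\Gamma(u'+\gamma^*)=\Gamma(u')-\gamma$, so the cell of $\gamma$ in $\Gamma(u')$ is $\gamma+C(u'+\gamma^*)$. Define
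\[
S(u)=g_uP\cap(1-2/R)\,C(u),\qquad W=\{u+\beta^*\colon u\in U,\ \beta\in S(u)\}.
\]
By convexity, the disk of radius 2 about any point of $S(u)$ lies in $C(u)$.

The cell $C(u)$ depends only on which elements of the finite set $\{\gamma\colon|\gamma|\le2r,\ |\gamma^*|\le1/(2R)\}$ belong to $\Gamma(u)$. Thus $U$ splits into finitely many polygonal pieces on which the finite set $S(u)$ is constant, and $W$ is a polygonal window. It is $G_0$-invariant, because $\Gamma(g^*u)=g\Gamma(u)$ and $g_{g^*u}=gg_u$ imply $S(g^*u)=gS(u)$.

To prove admissibility, suppose $(u+\beta^*)-(u'+\beta'^*)=\alpha^*$, where $\beta\in S(u)$, $\beta'\in S(u')$ and $\alpha\in M$. Put $\gamma=\alpha-\beta+\beta'$. Then $u=u'+\gamma^*$, so $\gamma\in\Gamma(u')$. If $\gamma=0$, then $\alpha$ is a difference of points of the legal set $g_uP$. Otherwise the disks of radius 2 about $\gamma+\beta$ and $\beta'$ lie in different Voronoi cells of $\Gamma(u')$, so $|\alpha|\ge4>\sqrt6$. In neither case is $\alpha$ forbidden.

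Finally, $\{\alpha\colon\alpha^*\in W\}$ contains $\gamma+S(\gamma^*)$ for each $\gamma\in\Gamma(0)$. A period square of $g_uP$ that meets $(1-(2+d)/R)\,C(u)$ is contained in $(1-2/R)\,C(u)$. Hence
\[
\#S(u)\ge\rho\Big(1-\frac{2+d}{R}\Big)^2|C(u)| .
\]
The cells of $\Gamma(0)$ tile the plane and have bounded diameter, so $|W|/3\ge\rho\,(1-(2+d)/R)^2$. For large $R$ the density of $Q(W)$ exceeds $\delta$. The markers with $\gamma^*\in U_0$ have positive density, and the piece around each contains a full period square of a translate of $P$, hence a translate of $A$.
\end{proof}

\subsection*{Ten dimensional quasicrystal packings}

We can now bound what Construction Q achieves, first with the lattice $L_{12}$ and then in general.

\begin{theorem}
For the lattice $L_{12}$, let $\delta_Q$ be the supremum of the densities of the packings $Q(W)$. It is unchanged if $W$ is required to be polygonal and $G_0$-invariant, and
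\[
0.034314\ldots=\frac{3(\sqrt3-1)}{64}\ \le\ \delta_Q\ <\ \frac1{16\sqrt3}=0.036084\ldots .
\]
\end{theorem}
\begin{proof}
Theorem 3 gives the first statement and shows that $\delta_Q=\delta(L_8,h)$. Theorem 2 then gives the lower bound. By \eqref{density}, the upper bound says that the supremum $\rho_*$ of the number of fibers per unit area is less than $4/\sqrt3$.

Divide a stack into four \textit{layers} according to the value of $p$. Within a layer $a=0$, so the positions are at least $\sqrt2$ apart. We use two standard facts. In a plane set with distances at least $\sqrt2$, each Voronoi cell has area at least $\sqrt3$, with equality only for the regular hexagon of inradius $1/\sqrt2$ \cite{FT}. For a stationary point process of finite positive intensity, the intensity times the mean area of the typical Voronoi cell equals the probability that the process is non-empty \cite[Ch.~9]{LP}.

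Stacks form a compact space under local convergence. Average the translates of nearly optimal stacks over large squares and pass to a weak limit. This gives a stationary random stack with intensity $\rho_*$. Each of its layers has intensity at most $1/\sqrt3$. If $\rho_*\ge4/\sqrt3$, equality holds for all four, and almost surely each layer is non-empty with all its cells regular hexagons. There is then a stack in which each layer is congruent to the hexagonal lattice of minimal distance $\sqrt2$.

By Table 1, neighbors in such a layer differ in both $q$ and $r$. The hexagonal lattice has only one proper 3-coloring, up to the names of the colors. So each layer uses three pairs $(q,r)$, each on a coset of the sublattice with minimal distance $\sqrt6$ and covering radius $\sqrt2$. There are only nine pairs, so two of the four layers share one. We obtain two fibers with the same $(q,r)$ at distance at most $\sqrt2$. This is impossible, since they have $\theta=3$.
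\end{proof}

The number $1/(16\sqrt3)$ is the density of $\Lambda_{10}$, the densest known lattice packing in ten dimensions \cite{SPLAG}. No window for $L_{12}$ can approach it. The obstruction is due to the particular glue, however, and not to the symmetry.

\begin{theorem}
Let $\delta_{10}$ be the largest density of any sphere packing in $\R^{10}$. For every $\delta<\delta_{10}$ there are a symmetrical gluing, with $L$ similar to $A_2\oplus A_2\oplus A_2\oplus A_2$, and an admissible $G_0$-invariant polygonal window $W$, such that $Q(W)$ has density greater than $\delta$. In particular this holds for every $\delta<5/128$.
\end{theorem}
\begin{proof}
For $s\ge2$ and a positive integer $N$, put
\[
L=s(\hat M\oplus\hat M),\qquad h(\alpha)=s\,(\hat\alpha/N,\ \hat\alpha/N^2)+L .
\]
This is a symmetrical gluing, with $g'=(g,g^*,g,g^*)$. Let $\hat\beta/N$ and $\hat\gamma/N$ range over the points of $\hat M/N$ in a fixed fundamental parallelotope of $\hat M$. Then
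\[
h(\beta+N\gamma)=s\,(\hat\beta/N,\ \hat\gamma/N+\hat\beta/N^2)+L,
\]
and $\hat\beta/N^2=O(1/N)$. So every point of $\R^8/L$ is within $O(s/N)$ of $h(M)$.

Take a packing of density greater than $\delta$ whose distances are at least $2+\eta$, for some $\eta\in(0,1)$. The lattice $s\Z^2\oplus L$ has a fundamental parallelotope of fixed shape and size proportional to $s$. For large $s$, averaging over translations gives a translate of this parallelotope in which the number of centers at distance at least 2 from the boundary exceeds $\delta$ times the volume. Repeat these centers periodically. The result is a union of translates of $L$, with density greater than $\delta$ and distances at least $2+\eta$.

Now choose $N$ so large that each translate of $L$ can be moved, by less than $\eta/2$ within $\R^8$, to a coset in $h(M)$. This produces a stack, so $\delta(L,h)>\delta$ and Theorem 3 applies. The last statement follows from Best's packing $P_{10c}$, which has density $5/128$ \cite{Best,SPLAG}.
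\end{proof}

We end with the kissing numbers from which $Q_{10}$ originated. In their numerical search, Gravel and Elser \cite{GE} observed that six more spheres fit into holes of the arrangement of 378. The number 384 can be realized inside the dense packings above, and it cannot be exceeded with this glue.

\begin{theorem}
In a stack for the gluing of $L_{12}$, no sphere touches more than 384 others. For every $\delta<\delta_Q$ there is an admissible $G_0$-invariant polygonal window whose packing has density greater than $\delta$ and kissing number 384 at a positive fraction of its spheres.
\end{theorem}
\begin{proof}
Translate the stack so that the given sphere is centered at the origin. It has 36 contacts in its own fiber. Another fiber $(z,c)$ contributes $\tau(c)$ contacts if $|z|^2=\theta(c)$, and none otherwise. Say that a contributing fiber has \textit{type} $\theta(c)$, and let $n_\theta$ count the fibers of each type. The kissing number is
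\[
36+24n_1+9n_2+8n_3+3n_4+n_6 .
\]
By \eqref{rule}, two fibers of the same type 2, 3 or 6 subtend an angle of at least $60^\circ$ at the origin of the plane, so $n_2,n_3,n_6\le6$. Fibers of types 2 and 4 all have $p=0$ and are at least $\sqrt2$ apart. The angle is therefore at least $45^\circ$ between types 2 and 4, and more than $41^\circ$ within type 4. Hence $n_2+n_4\le8$, and $n_4=0$ if $n_2=6$. In all cases $9n_2+3n_4\le54$.

It remains to show that $24n_1+8n_3\le288$, which is clear if $n_1\le10$. Fibers of type 1 lie on the unit circle. They have $p\ne0$ and $(q,r)=(\pm1,0)$ or $(0,\pm1)$, and each of these twelve colors occurs at most once. Two of them subtend at least $120^\circ$ if they have the same $(q,r)$, and at least $90^\circ$ if they have the same $p$. They are antipodal if they have the same $p$ and opposite $(q,r)$.

Suppose $n_1\ge11$. By symmetry we may assume that the six colors with $q\ne0$ all occur. Their positions form an equilateral triangle and its antipode. Every other fiber of type 1 is at exactly $90^\circ$ from the antipodal pair with the same $p$. These other fibers have distinct positions, since they share $q=0$ and so have $\theta\ge1$ with one another. Thus the fibers of type 1 occupy $n_1$ distinct vertices of a regular dodecagon. A fiber of type 3 has $(q,r)=(0,0)$, so it is at distance at least 1, and hence at angle at least $30^\circ$, from each of them. It must lie in the direction of a vacant vertex. So $n_3\le12-n_1$, and the kissing number is at most $36+288+54+6=384$.

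For the second statement, apply Theorem 3 to
\[
A=\{0\}\cup\{\zeta^j\}\cup\{(1+i)\zeta^{2j}\}\cup\{(1+i)(1+\zeta^2)\zeta^{2j}\},\qquad j\in\Z .
\]
This set has $n_1=12$ and $n_2=n_6=6$, which gives 384 contacts, so we need only check that it is legal. The points other than the $\zeta^j$ lie in $(1+i)\Z[\zeta^2]$, so their differences have $n=0$ and Lemma 1 applies. Among differences of two powers of $\zeta$, only those with $|\alpha|^2=2-\sqrt3$ have $n>0$, and they have $\theta=-1$. The difference of $\zeta^j$ and a point of modulus 0 or $\sqrt2$ has $\theta\le3$. Its possible values of $|\alpha|^2$ below 3 are $2-\sqrt3$, $1$ and $4-\sqrt3$, none of which is forbidden. The points of modulus $\sqrt6$ have color 0, because $1+\zeta^2=\sqrt3\,\zeta$. Their differences with $\zeta^j$ therefore have $\theta=1$ and modulus at least $\sqrt6-1>1$.
\end{proof}

The corresponding question for the density is not settled. We have found no stack denser than that of Theorem 2, but we have not proved that $\delta_Q=3(\sqrt3-1)/64$.

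\end{document}
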